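\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{que}[thm]{Question}
\newtheorem*{mthm}{MAIN THEOREM}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\O{\mathcal{O}}
\def\A{\mathcal{A}}
\def\X{\mathfrak{X}}
\def\m{\mathfrak{m}}

\title{Divisors with the maximal number of independent nodes\\ on general hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we show that on a general hypersurface $X\subset\P^{n+1}$ of dimension $n\geq 3$ and large degree, the Severi variety of $\delta$-nodal divisors in $|\O_X(d)|$ has a regular component for every $\delta\leq\dim|\O_X(d)|$. This range is optimal, and the degree required of $X$ does not depend on $d$. The result extends to hypersurface sections of smooth arithmetically Cohen--Macaulay varieties, and to divisors with further prescribed singularities. The proof starts from a divisor with too many nodes, and uses monodromy and a submodularity argument to decide which of them to keep.
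\end{abstract}

\tableofcontents

\section{Introduction}

The existence of divisors with a given number of nodes in a linear system is an old problem, going back to Severi's work on plane curves \cite{Sev}. We work over $\C$. A node is expected to impose one condition, and a component of the Severi variety of $\delta$-nodal divisors is called \emph{regular} if it is generically reduced of codimension $\delta$. For surfaces in $\P^3$ the basic question is the following.

\begin{que}
Let $X\subset\P^3$ be a general surface of degree $e\geq4$. For which $\delta$ does the Severi variety of $\delta$-nodal curves in $|\O_X(d)|$ have a regular component?
\end{que}

Chiantini and Ciliberto \cite{CC} proved that when $d\geq e$, this happens for all $\delta\leq\dim|\O_X(d)|$. Our subject is the same question in higher dimension.

\begin{que}\label{que_main}
Let $X\subset\P^{n+1}$ be a general hypersurface of degree $e$ and dimension $n\geq3$. For which $\delta$ does the Severi variety of $\delta$-nodal divisors in $|\O_X(d)|$ have a regular component?
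\end{que}

We answer it for every $d$, as soon as $e$ exceeds a constant depending only on $n$. We will also allow singularities other than nodes.

\begin{defn}
Let $X$ be a smooth projective variety and let $D\in|\O_X(d)|$ have isolated singularities. The \emph{Tjurina scheme} $Z_q$ of a singular point $q$ is defined by a local equation of $D$ and its partial derivatives. Its length is the \emph{Tjurina number}, which equals $1$ for a node. We call $D$ \emph{regular} if the union of the $Z_q$ imposes independent conditions on $H^0(\O_X(d))$.
\end{defn}

A nodal divisor is regular exactly when the Severi variety is smooth of the expected codimension at that divisor.

\begin{mthm}
Let $W\subset\P^N$ be a smooth, arithmetically Cohen--Macaulay variety of dimension $n+1\geq4$, and let $\tau\geq0$. There is an explicit integer $e_0=e_0(W,\tau)$ with the following property. Let $\X_1,\ldots,\X_k$ be analytic types of isolated hypersurface singularities in $n$ variables, whose Tjurina numbers add up to $\tau$. Let $e\geq e_0$ and $d\geq\max(1,\tau-1)$, and let $X\in|\O_W(e)|$ be general. Then $|\O_X(d)|$ contains a regular divisor whose singularities are exactly $\X_1,\ldots,\X_k$ and $\delta$ further nodes if and only if
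\[
0\leq\delta\leq\dim|\O_X(d)|-\tau .
\]
\end{mthm}

For instance, $W$ can be any smooth complete intersection, or a Grassmannian in its Pl\"ucker embedding, of dimension at least $4$. Taking $W=\P^{n+1}$ and $k=\tau=0$, we get the following.

\begin{cor}
For each $n\geq3$ there is an integer $e_0(n)$ such that the following holds for all $e\geq e_0(n)$ and all $d\geq1$. On a general hypersurface $X\subset\P^{n+1}$ of degree $e$, the Severi variety of $\delta$-nodal divisors in $|\O_X(d)|$ has a regular component if and only if $0\leq\delta\leq\dim|\O_X(d)|$.
\end{cor}

In the extreme case, there is a hypersurface of degree $d$ that cuts $X$ in a nodal divisor with exactly $\dim|\O_X(d)|$ nodes, and this divisor is a reduced isolated point of the Severi variety.

\begin{rem}
Some lower bound on $e$ is necessary. If $X$ is a hyperplane or a quadric, a connected group acts transitively on $X$, so no divisor is isolated in its Severi variety. Our value of $e_0$, given in \eqref{constants}, is very large, and we do not settle Question \ref{que_main} for $e<e_0$. Note also that the meaning of ``general'' depends on $d$. A very general $X$ works for all $d$ at once.
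\end{rem}

The closest earlier work is that of Ciliberto and Galati \cite{CG}, who construct regular components on a general hypersurface in $\P^4$ by degeneration. For fixed $e$, their method yields a number of nodes of order $d^2$, whereas $\dim|\O_X(d)|$ has order $d^3$. On $\P^n$ itself, regular hypersurfaces with a number of nodes of order $d^n$ are constructed by Shustin and Westenberger \cite{SW}; see also Kloosterman \cite{Kl}. None of these results reaches the dimension of the linear system.

\section{Overview}

Throughout, $S=\bigoplus_j S_j$ is the homogeneous coordinate ring of $W$. It is Cohen--Macaulay. Hence $S_j=H^0(\O_W(j))$, and $H^0(\O_X(j))=(S/f)_j$ for $X=\{f=0\}$. We trivialize $\O(1)$ near a point whenever we evaluate sections there.

We rely on the following consequence of the existence of semiuniversal deformations (cf.\ \cite{GLS}, Theorem II.1.16).

\begin{thm}\label{versal}
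Let $(f,F)\in S_e\times S_d$. Suppose that $\{f=0\}$ is smooth and that $q$ is an isolated singular point of $D=\{f=F=0\}$. Let $T^1_q$ be the cokernel of
\[
(df,dF):T_W\otimes\O_{D,q}\longrightarrow\O_{D,q}^{\,2}.
\]
There is a holomorphic map $\psi_q$ from a neighbourhood of $(f,F)$ in $S_e\times S_d$ to $T^1_q$, vanishing at $(f,F)$, such that:
\begin{enumerate}
\item[\textup{(1)}] its differential at $(f,F)$ sends $(\dot f,\dot F)$ to the class of this pair in $T^1_q$;
\item[\textup{(2)}] if $\psi_q(f',F')=0$, then $\{f'=F'=0\}$ has exactly one singular point near $q$, and it has the analytic type of $(D,q)$;
\item[\textup{(3)}] if $q$ is a node and $\psi_q(f',F')\neq0$, then $\{f'=F'=0\}$ is smooth near $q$.
\end{enumerate}
\end{thm}

\begin{rem}\label{T1}
The map $G\mapsto(0,G)$ identifies $\O_{Z_q}$ with $T^1_q$. If $dF(q)\neq0$, then so does $G\mapsto(G,0)$. If instead $dF(q)=0$ and $q$ is a node, then the class of $(\dot f,\dot F)$ is $\dot F(q)$, whatever $\dot f$ is. In all cases, $Z_q\subset W$ is defined by $f$, $F$ and the $2\times2$ minors of their Jacobian matrix.
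\end{rem}

Put
\[
w:=\dim|\O_X(d)|-\tau=\dim S_d-\dim S_{d-e}-1-\tau .
\]
We may assume $w\geq0$. The essential case of the MAIN THEOREM is $\delta=w$. When $w$ is small, we simply make $X$ tangent to a fixed hypersurface at $w$ general points. When $w$ is large, we start from a divisor with more than $w$ nodes, keep $w$ independent ones, and deform. The difficulty is that the nodes we keep may force others to survive. The steps below produce a choice for which this does not happen.

\begin{step}
The many nodes come from a hypersurface in $\P^n$. This is the step that really needs $n\geq3$.

\begin{prp}[cf.\ section \ref{sec_cheb}]\label{cover}
Let $n\geq3$ and $c\geq0$. There is a constant $C=C(n,c)$ with the following property. For every $d\geq2c+13$ there are a form $\Phi(x_0,\ldots,x_n)$ of degree $d$ and forms $g_1,\ldots,g_{8n}$ of degree $d-c$ such that:
\begin{enumerate}
\item[\textup{(1)}] the singular set $\Sigma$ of $\{\Phi=0\}\subset\P^n$ consists of nodes and lies in $\{x_0\neq0\}$;
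\item[\textup{(2)}] the $g_j$ have no common zero on $\Sigma$;
\item[\textup{(3)}] for each $j$, the forms of degree $d$ that vanish on $\Sigma\cap\{g_j=0\}$ form a space of dimension at most $C$.
\end{enumerate}
\end{prp}

We now fix our constants:
\begin{equation}\label{constants}
\begin{gathered}
m:=8n,\qquad c:=\tau+m-1,\qquad C:=C(n,c),\qquad C_1:=C\sum_{a<C}\dim S_a,\\
u:=\max(C_1,\ \dim S_{2c+13}),\qquad \kappa:=\tau+3,\qquad e_0:=\kappa(\tau+u)+m .
\end{gathered}
\end{equation}
They depend only on $W$ and $\tau$. There are two cases.
\begin{itemize}
\item \emph{Case I:} $w\leq u$. We take $\Phi=x_0^d+\cdots+x_n^d$ and $\Sigma=\varnothing$, and put $v:=w$.
\item \emph{Case II:} $w>u$. Then $\dim S_d>\dim S_{2c+13}$, so $d>2c+13$. We take $\Phi$ and $\Sigma$ from Proposition \ref{cover}, and put $v:=u$.
\end{itemize}
\end{step}

\begin{step}
Next we construct the initial divisor. Choose general elements $x_0,\ldots,x_n\in S_1$. Let $\Lambda\subset W$ be their common zero set and $\pi:W\setminus\Lambda\to\P^n$ the map they define. Set
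\[
F:=\Phi(x_0,\ldots,x_n)\in S_d,\qquad Y:=\{F=0\}\subset W .
\]
For $y=[1:y_1:\cdots:y_n]\in\Sigma$, let $L_y\subset W$ be the scheme defined by $x_i=y_ix_0$ for $1\leq i\leq n$. Two of these meet only along $\Lambda$. Let $Y^\circ$ be the complement in $Y$ of $\Lambda$ and all the $L_y$.

\begin{lmm}[cf.\ section \ref{sec_trans}]\label{Ylemma}
The set $\Lambda$ is finite, each $L_y$ is a smooth irreducible curve, $Y$ is integral, and $Y^\circ$ is smooth.
\end{lmm}

We make three further choices. Their order matters.

(a) Pick distinct points $q_1,\ldots,q_k\in Y^\circ$, and local coordinates $(F,z_1,\ldots,z_n)$ on $W$ centred at each of them. Let $\sigma_i(z)$ be an equation for $\X_i$. Let $Z\subset Y$ be the scheme of length $\tau$ defined at $q_i$ by $F$, $\sigma_i$ and the partial derivatives of $\sigma_i$.

(b) For $A\subset\Sigma$, let $I_A$ be its homogeneous ideal in $R:=\C[x_0,\ldots,x_n]$, with $I_\varnothing=R$. Define
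\[
\widetilde K(A):=\{G\in(I_AS)_d:\ G|_Z=0\}.
\]
This space contains $F$, and its only elements vanishing on $Y$ are the scalar multiples of $F$. Since $Y$ is integral, general points $p_1,\ldots,p_v\in Y^\circ$ have the following property, for all $A\subset\Sigma$ and $j\leq v$:
\begin{equation}\label{generalP}
p_1,\ldots,p_j\ \text{ impose }\ \min\big(j,\ \dim\widetilde K(A)-1\big)\ \text{ conditions on }\ \widetilde K(A).
\end{equation}
Fix such points, distinct from one another and from the $q_i$. Fix local coordinates $(F,z_1,\ldots,z_n)$ at each.

(c) Let $\A\subset S_e$ be the affine space of those $f$ for which
\[
f\equiv F+\sigma_i(z)\pmod{\m_{q_i}^{\kappa}},\qquad f\equiv F+z_1^2+\cdots+z_n^2\pmod{\m_{p_j}^{\kappa}}
\]
for all $i$ and $j$. Choose a general $f\in\A$ and put
\[
X:=\{f=0\},\qquad D_0:=X\cap Y,\qquad\Gamma_y:=X\cap L_y,\qquad\Gamma_A:=\bigcup_{y\in A}\Gamma_y,\qquad\Gamma:=\Gamma_\Sigma .
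\]

\begin{lmm}[cf.\ section \ref{sec_trans}]\label{Xlemma}
The space $\A$ is non-empty. For general $f\in\A$, the hypersurface $X$ is smooth, misses $\Lambda$, and meets each $L_y$ transversely, in at least $m$ points. The singularities of $D_0$ are exactly the following: type $\X_i$ at $q_i$, and nodes at the $p_j$ and at the points of $\Gamma$. The union of the Tjurina schemes at the $q_i$ is $Z$.
\end{lmm}
\end{step}

\begin{step}
For $0\leq j\leq v$, let $V_j\subset H^0(\O_X(d))$ be the space of sections vanishing on $Z$ and at $p_1,\ldots,p_j$. For $A\subset\Sigma$, let $\rho_j(A)$ be the number of conditions that $\Gamma_A$ imposes on $V_j$. These numbers involve only entire fibres $\Gamma_y$. Nevertheless, by a monodromy argument, they control all subsets of $\Gamma$.

\begin{lmm}[cf.\ section \ref{sec_mono}]\label{rado}
Let $f\in\A$ be general, $0\leq j\leq v$ and $\Delta\subset\Gamma$. If $|\Delta\cap\Gamma_A|\leq\rho_j(A)$ for all $A\subset\Sigma$, then $\Delta$ imposes independent conditions on $V_j$.
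\end{lmm}
\end{step}

\begin{step}
Finally, we estimate the $\rho_j$ using Proposition \ref{cover}, and select the nodes to be kept.

\begin{prp}[cf.\ section \ref{sec_rank}]\label{select}
In Case II there is a subset $\Delta\subset\Gamma$ of cardinality $w-u$ such that:
\begin{enumerate}
\item[\textup{(1)}] $\Delta$ imposes independent conditions on $V_u$;
\item[\textup{(2)}] for each $x\in\Gamma\setminus\Delta$, some element of $V_{u-1}$ vanishes on $\Delta$ but not at $x$.
\end{enumerate}
\end{prp}
\end{step}

In section \ref{sec_proof} we deform the pair $(X,D_0)$. Property (1) lets us keep the singularities at the $q_i$, the $p_j$ and $\Delta$ while $X$ becomes general. Property (2) shows that all the other nodes disappear. A few standard facts are collected in the appendix.

\section{The Chebyshev hypersurface}\label{sec_cheb}

In this section we prove Proposition \ref{cover}. The hypersurface is one of Chmutov's (cf.\ \cite{AGV}). Linear systems through the nodes of such hypersurfaces have been studied by Dimca and Sticlaru \cite{DS}; here we have to deal with certain proper subsets of the nodes. We work in the chart $x_0=1$, and identify forms of degree $j$ with polynomials of degree at most $j$.

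\subsection{The hypersurface and the polynomials $g_j$}

Let $T_d$ and $U_b$ be the Chebyshev polynomials of degrees $d$ and $b$, given by
\[
T_d(\cos\theta)=\cos d\theta,\qquad U_b(\cos\theta)=\frac{\sin(b+1)\theta}{\sin\theta}.
\]
The critical points of $T_d$ are the numbers $\cos(j\pi/d)$ with $0<j<d$. They are non-degenerate, with critical values $(-1)^j$. Let $\Omega_\pm$ be the set of critical points with value $\pm1$. Then
\[
|\Omega_+|=h:=\lfloor(d-1)/2\rfloor,\qquad|\Omega_-|=d-1-h\geq h .
\]
Since $\sin(j\pi-\alpha)=-(-1)^j\sin\alpha$, we have
\begin{equation}\label{alias}
U_{d-2-b}=U_b\ \text{ on }\Omega_-,\qquad U_{d-2-b}=-U_b\ \text{ on }\Omega_+\qquad(0\leq b\leq d-2).
\end{equation}
Define
\[
\Phi:=T_d(x_1)+\cdots+T_d(x_n)+n-2 .
\]
Its leading form is a multiple of $x_1^d+\cdots+x_n^d$, so the hypersurface is smooth at infinity. Its singular points are nodes, and they form the set
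\[
\Sigma=\Sigma_1\sqcup\cdots\sqcup\Sigma_n,\qquad\Sigma_l:=\{x:\ x_l\in\Omega_+,\ \ x_i\in\Omega_-\text{ for }i\neq l\}.
\]
This proves (1).

As $d\geq2c+13$, we have $h\geq c+6$. Put $t:=\lfloor(h-c-2)/2\rfloor$. Take subsets $E_1\subset\Omega_+$ and $E_2,E_3\subset\Omega_-$ with $|E_1|=3$ and $|E_2|=|E_3|=t$. Let
\[
\omega_i:=\prod_{a\in E_i}(x_i-a),\qquad g:=\omega_1\,\omega_2\,\omega_3\prod_{a\in\Omega_-}(x_1-a).
\]
Then $\deg g=3+2t+d-1-h\leq d-c$. The set $H:=\Sigma\cap\{g=0\}$ consists of $\Sigma_2,\ldots,\Sigma_n$ and of those $x\in\Sigma_1$ with $x_i\in E_i$ for some $i\leq3$.

Fix two disjoint candidates for each of $E_1$, $E_2$ and $E_3$. This gives eight polynomials $g$ with no common zero on $\Sigma_1$. Permuting the variables, we obtain eight polynomials for each $\Sigma_l$. These are $g_1,\ldots,g_{8n}$, and (2) holds. By symmetry, it remains to bound the space of polynomials of degree at most $d$ that vanish on $H$.

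\subsection{Polynomials vanishing on $H$}

The products $U_b:=U_{b_1}(x_1)\cdots U_{b_n}(x_n)$, over multi-indices with $|b|\leq d$, are a basis of the polynomials of degree at most $d$. Put $\nu:=(d-2)/2$. An integer is less than $\nu$ exactly when it is at most $h-1$.

Call $b$ \emph{exceptional} if one of its entries is at least $d-1$, or if two of its entries are at least $\nu$. The number of exceptional $b$ with $|b|\leq d$ is at most
\[
C':=n(n+1)+\binom n2\binom{n+2}2 .
\]
Let $\mathcal N$ be the space of polynomials of degree at most $d$ that vanish on $H$ and involve no exceptional $U_b$. It has codimension at most $C'$ in the space we want to bound.

Let $P\in\mathcal N$. Let $\beta$ range over the multi-indices with all entries at most $\nu$ and at most one entry equal to $\nu$. Denote by $p_\beta$ the coefficient of $U_\beta$ in $P$. If all entries of $\beta$ are less than $\nu$, let $p_{\beta,i}$ be the coefficient of $U_b$, where $b$ is obtained by replacing $\beta_i$ with $d-2-\beta_i$. Otherwise put $p_{\beta,i}=0$. This accounts for every coefficient of $P$ exactly once. Since $\deg P\leq d$,
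\begin{equation}\label{flip}
p_{\beta,i}\neq0\quad\Longrightarrow\quad|\beta|-2\beta_i\leq2 .
\end{equation}
Write $a_\beta:=p_\beta+\sum_ip_{\beta,i}$. By \eqref{alias},
\begin{equation}\label{restrict}
P=\sum_{\beta:\ \beta_l<\nu}(a_\beta-2p_{\beta,l})\,U_\beta\qquad\text{on }\Sigma_l .
\end{equation}
Here we used that for even $d$, the polynomial $U_\nu$ vanishes on $\Omega_+$, again by \eqref{alias}. The $U_\beta$ in \eqref{restrict} are linearly independent on the grid $\Sigma_l$, because their degree in each variable is less than the number of values that variable takes.

Now $P$ vanishes on $\Sigma_2,\ldots,\Sigma_n$. If some entry of $\beta$ equals $\nu$, choose $l\in\{2,3\}$ with $\beta_l<\nu$. Then \eqref{restrict} gives $p_\beta=0$. So only those $\beta$ with all entries at most $h-1$ remain, and for these
\begin{equation}\label{equal}
a_\beta=2p_{\beta,l}\qquad(2\leq l\leq n).
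\end{equation}
Consider the polynomial
\[
Q:=\sum_\beta(a_\beta-2p_{\beta,1})\,U_\beta .
\]
It has degree at most $h-1$ in each variable, and it agrees with $P$ on $\Sigma_1$. We bound the kernel and the image of the linear map $P\mapsto Q$.

\medskip
\noindent\textbf{The kernel.} If $Q=0$, then \eqref{equal} also holds for $l=1$, so the $a_\beta$ determine $P$. If $a_\beta\neq0$, adding \eqref{flip} for $i=1,2,3$ gives
\[
|\beta|\leq3|\beta|-2(\beta_1+\beta_2+\beta_3)\leq6 .
\]
Hence the kernel has dimension at most $\binom{n+6}n$.

\medskip
\noindent\textbf{The image.} Write $\beta=(\beta_1,\beta')$ and $x=(x_1,x')$. We claim that
\begin{equation}\label{support}
U_\beta\text{ occurs in }Q\quad\Longrightarrow\quad|\beta'|\leq\beta_1+2\ \ \text{ or }\ \ \beta_1\leq2 .
\end{equation}
If $p_{\beta,1}\neq0$, the first alternative is \eqref{flip}. Otherwise $a_\beta\neq0$, so $p_{\beta,2}$ and $p_{\beta,3}$ are non-zero by \eqref{equal}. Adding \eqref{flip} for $i=2,3$ then gives $\beta_1\leq|\beta|-\beta_2-\beta_3\leq2$.

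For $a\in E_i$, the polynomial $Q$ vanishes on the grid $\Sigma_1\cap\{x_i=a\}$. In view of its degrees, it vanishes on the whole hyperplane $x_i=a$. Thus $\omega_1\omega_2\omega_3$ divides $Q$. Write
\[
Q=\sum_{\beta'}Q_{\beta'}(x_1)\,U_{\beta'}(x').
\]
Each $Q_{\beta'}$ is divisible by $\omega_1$. If it is non-zero, its degree therefore lies between $3$ and $h-1$, and \eqref{support} gives $|\beta'|\leq h+1$. So $Q/(\omega_2\omega_3)$ has degree at most $h+1-2t\leq c+4$ in $x'$.

Let $\mathcal M$ be the span of the $U_b(x_1)$ with $b\leq2$ or $2t-2\leq b\leq h-1$. Its dimension is at most $c+8$. By \eqref{support}, $Q_{\beta'}\in\mathcal M$ whenever $|\beta'|\geq2t$. Apply to $Q$, in the variable $x_1$, any linear functional that vanishes on $\mathcal M$. The result is a polynomial in $x'$ of degree less than $2t$ which is divisible by $\omega_2\omega_3$. Hence it is zero. It follows that
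\[
Q\in\mathcal M\otimes\big(\omega_2\omega_3\cdot\C[x']_{\leq c+4}\big).
\]

Altogether, (3) holds with
\[
C(n,c):=C'+\binom{n+6}n+(c+8)\binom{c+n+3}{n-1}.
\]
This proves Proposition \ref{cover}. \qed

\section{Transversality}\label{sec_trans}

\noindent\textbf{Proof of Lemma \ref{Ylemma}:} The set $\Lambda$ is cut out by $n+1$ general linear forms, and each $L_y$ by $n$ general linear forms. The first two assertions therefore follow from Bertini's theorem.

The map $(x_0,\ldots,x_n,p)\mapsto[x_0(p):\cdots:x_n(p)]$ from $S_1^{n+1}\times W$ to $\P^n$ is a submersion wherever it is defined. So the preimage of $\{\Phi=0\}\setminus\Sigma$ is smooth. Its fibre over a general point of $S_1^{n+1}$ is $Y^\circ$, which is smooth by generic smoothness.

Thus $Y$ is a divisor in a smooth variety, of dimension $n\geq3$, with singular locus of dimension at most $1$. It is normal by Serre's criterion, and connected because it is ample. Hence it is integral. \qed

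\medskip
Let $\Theta\subset W$ be the union of the fat points defined by the $\m_{q_i}^\kappa$ and the $\m_{p_j}^\kappa$. Let $J\subset S_e$ be the space of sections vanishing on $\Theta$.

\begin{lmm}\label{jets}
The space $\A$ is non-empty, and is a translate of $J$. If $\zeta\subset W$ is a scheme of length at most $4$ disjoint from $\Theta$, then $J\to H^0(\O_\zeta(e))$ is surjective.
\end{lmm}

\begin{proof}
There are $k+v\leq\tau+u$ fat points, so $e\geq\kappa(k+v)+3$. Take a general linear form through each of them, and raise it to the power $\kappa$. The product of these powers vanishes on $\Theta$ and is invertible on $\zeta$. Multiplying it by forms of the remaining degree, which is at least $3$, and using Lemma \ref{indep}, we get the surjectivity.

If we omit one factor, the product is invertible on the corresponding fat point and vanishes on the others. The remaining degree is now at least $\kappa-1$, so we can prescribe any value on that fat point. Hence $S_e\to H^0(\O_\Theta(e))$ is onto, and $\A$ is one of its fibres.
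\end{proof}

\noindent\textbf{Proof of Lemma \ref{Xlemma}:} By Lemma \ref{jets}, $J$ has no base points outside $\Theta$. So for general $f\in\A$, the hypersurface $X$ misses $\Lambda$. Moreover, away from $\Theta$, it is smooth and transverse to $Y^\circ$ and to the $L_y$, by Bertini's theorem. In particular $|\Gamma_y|=e\deg W\geq m$.

At a point of $\Gamma_y$, the fibre of $\pi|_X$ is reduced, so $\pi|_X$ is a local isomorphism. Hence $D_0$ has a node there.

At $q_i$ we have $df=dF\neq0$, so $X$ is smooth. The germ of $D_0$ inside $Y$ has an equation congruent to $\sigma_i$ modulo $\m^\kappa$. By Lemma \ref{determinacy} and Remark \ref{T1}, it has type $\X_i$, and its Tjurina scheme is the part of $Z$ supported at $q_i$. The same argument shows that $X$ is smooth at $p_j$ and that $D_0$ has a node there. \qed

\section{Monodromy}\label{sec_mono}

Let $\A^\circ\subset\A$ be a dense Zariski open set on which Lemma \ref{Xlemma} holds. As $f$ varies in $\A^\circ$, the sets $\Gamma_y$ form finite unramified coverings of $\A^\circ$. We compute their joint monodromy by the method of Harris \cite{Ha}.

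\begin{lmm}\label{monodromy}
The monodromy group of $\Gamma$ over $\A^\circ$ is $\prod_{y\in\Sigma}\mathrm{Sym}(\Gamma_y)$.
\end{lmm}

\begin{proof}
Fix $y\in\Sigma$. Consider the triples $(f,x,x')$ where $x\neq x'$ are points of $L_y\setminus\Lambda$ and $f\in\A$ vanishes at both. By Lemma \ref{jets}, they form an affine bundle over an irreducible variety. Hence the monodromy is doubly transitive on $\Gamma_y$.

Now fix $x\in L_y\setminus\Lambda$, and let $f\in\A$ be general among the sections whose restriction to $L_y$ vanishes to order at least $2$ at $x$. By Lemma \ref{jets}, the order is exactly $2$, and $f$ does not vanish at any point of $\Lambda$. A multiple zero on some $L_{y'}$ at a given point $x'\notin\Lambda\cup\{x\}$ imposes two more conditions, while $x'$ has only one parameter. So all the other zeros of $f$ on all the curves $L_{y'}$ are simple.

Take a general $f_1\in J$. Then $f_1(x)\neq0$, and $f+\lambda f_1\in\A^\circ$ for small $\lambda\neq0$. A small loop around $\lambda=0$ exchanges two points of $\Gamma_y$ and fixes the rest of $\Gamma$. By double transitivity, the conjugates of this element include all transpositions of $\Gamma_y$. Since $y$ was arbitrary, the lemma follows.
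\end{proof}

Lemma \ref{rado} is a form of Rado's theorem on independent transversals \cite{Ra}, with monodromy in the role of general position.

\medskip
\noindent\textbf{Proof of Lemma \ref{rado}:} Consider the covering of $\A^\circ$ that parametrizes $f$ together with an ordering of each $\Gamma_y$. It is irreducible by Lemma \ref{monodromy}. Fix a set of labels in each $\Gamma_y$. The number of conditions imposed on $S_d$ by $Z$, by $p_1,\ldots,p_j$ and by the points with these labels is constant on a dense open subset of the covering. There are finitely many choices of labels. Hence, for general $f$, whether a subset of $\Gamma$ imposes independent conditions on $V_j$ depends only on how many points it has in each $\Gamma_y$.

Suppose that $\Delta$ is dependent, and let $\Delta_0\subset\Delta$ be a minimal dependent subset. Let $V'\subset V_j$ be the space of sections vanishing on $\Delta_0$. It has codimension $|\Delta_0|-1$. For each $x\in\Delta_0$, it is also the space of sections in $V_j$ vanishing on the independent set $\Delta_0\setminus\{x\}$.

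Let $A$ be the set of $y$ for which $\Gamma_y$ meets $\Delta_0$. Take $y\in A$, $x\in\Gamma_y\cap\Delta_0$ and $x'\in\Gamma_y\setminus\Delta_0$. By the first paragraph, $(\Delta_0\setminus\{x\})\cup\{x'\}$ is dependent. So $V'$ vanishes at $x'$. Thus $V'$ vanishes on all of $\Gamma_A$, and
\[
\rho_j(A)\leq|\Delta_0|-1<|\Delta\cap\Gamma_A| .
\]
This contradicts the hypothesis. \qed

\section{Rank computation}\label{sec_rank}

For $A\subset\Sigma$, let $K(A)\subset H^0(\O_X(d))$ be the space of sections vanishing on $Z\cup\Gamma_A$. It contains $F|_X\neq0$. Since $d\geq\tau-1$, the scheme $Z$ imposes independent conditions by Lemma \ref{indep}. Therefore
\begin{equation}\label{dimK}
\dim V_0=w+1,\qquad\dim K(A)=w+1-\rho_0(A).
\end{equation}

\begin{lmm}\label{free}
The restriction map $\widetilde K(A)\to K(A)$ is surjective. In Case II, if $H=\Sigma\cap\{g_j=0\}$ for some $j$, then $\dim K(H)\leq C_1$.
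\end{lmm}

\begin{proof}
As $X$ misses $\Lambda$, the forms $x_0,\ldots,x_n$ are a system of parameters for the Cohen--Macaulay ring $S/f$. By Lemma \ref{CM}, $S/f$ is a free $R$-module on homogeneous elements $b_\mu$, of degrees $a_\mu\geq0$. For $y\in\Sigma$, the functions $b_\mu/x_0^{a_\mu}$ restrict to a basis of the coordinate ring of the fibre of $\pi|_X$ over $y$. That fibre is the reduced set $\Gamma_y$. Hence a section $\sum G_\mu b_\mu$, with $G_\mu\in R_{d-a_\mu}$, vanishes on $\Gamma_A$ if and only if every $G_\mu$ lies in $I_A$.

Such a section lifts to $(I_AS)_d$. If it vanishes on $Z$, then so does the lift, because $Z\subset X$. This proves the first assertion.

For the second, Proposition \ref{cover} gives $\dim(I_H)_d\leq C$. Hence $\dim(I_H)_{d-a}\leq C$ for all $a\geq0$. If $(I_H)_{d-a}\neq0$, then multiplication by $R_a$ shows that $a+1\leq C$. Finally, at most $\dim S_a$ of the $b_\mu$ have degree $a$. Thus
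\[
\dim K(H)\leq\sum_\mu\dim(I_H)_{d-a_\mu}\leq C\sum_{a<C}\dim S_a=C_1 . \qedhere
\]
\end{proof}

Although $X$ was chosen after the points $p_j$, these points behave like general points for all the spaces $K(A)$.

\begin{lmm}\label{truncate}
For $0\leq j\leq v$ and $A\subset\Sigma$,
\[
\dim V_j=w+1-j,\qquad\rho_j(A)=\min\big(\rho_0(A),\ w-j\big).
\]
\end{lmm}

\begin{proof}
Evaluation of $\widetilde K(A)$ at $p_1,\ldots,p_j$ factors through the surjection $\widetilde K(A)\to K(A)/\C F$. By \eqref{generalP}, its rank is at least $\min(j,\dim K(A)-1)$, and it cannot be larger. By \eqref{dimK}, it follows that
\[
\dim\big(K(A)\cap V_j\big)=\max\big(w+1-\rho_0(A)-j,\ 1\big).
\]
Taking $A=\varnothing$ and using $j\leq w$, we get the first formula. The second follows from $\rho_j(A)=\dim V_j-\dim(K(A)\cap V_j)$.
\end{proof}

For the rest of this section we are in Case II.

\begin{lmm}\label{partition}
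We have $\rho_0(A)\geq1$ for every non-empty $A\subset\Sigma$. Moreover, for every partition $\Sigma=A_1\sqcup\cdots\sqcup A_r$ into non-empty sets,
\[
\sum_{i=1}^r\big(\rho_0(A_i)-1\big)\geq w-u .
\]
\end{lmm}

\begin{proof}
Let $g$ be one of $g_1,\ldots,g_m$, and let $H=\Sigma\cap\{g=0\}$. We claim that
\begin{equation}\label{gain}
A\not\subset H\quad\Longrightarrow\quad\rho_0(A)\geq\rho_0(A\cap H)+m .
\end{equation}
For each $i$, take a general linear form through $q_i$ and raise it to the Tjurina number of $\X_i$. The product $\ell$ of these powers has degree $\tau$. It vanishes on $Z$ by Lemma \ref{determinacy}, and at no point of $\Gamma$. The sections
\[
g(x_0,\ldots,x_n)\cdot\ell\cdot G,\qquad G\in S_{m-1},
\]
have degree $(d-c)+\tau+(m-1)=d$, and they vanish on $Z\cup\Gamma_H$. If $y\in A\setminus H$, then $g\ell$ has no zero on $\Gamma_y$, and $|\Gamma_y|\geq m$. By Lemma \ref{indep}, the restrictions of these sections to $\Gamma_y$ span a space of dimension at least $m$. This proves \eqref{gain}.

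Since the $g_j$ have no common zero on $\Sigma$, the first assertion follows. For the same reason, we can choose $g$ so that at least $r/m$ of the parts $A_i$ are not contained in $H$. Using \eqref{gain}, the subadditivity of $\rho_0$, equation \eqref{dimK} and Lemma \ref{free}, we obtain
\[
\sum_i\rho_0(A_i)\ \geq\ \sum_i\rho_0(A_i\cap H)+r\ \geq\ \rho_0(H)+r\ \geq\ w+1-C_1+r .
\]
As $C_1\leq u$, this proves the lemma.
\end{proof}

The argument with tight sets below is the usual one for the Dilworth truncation of a submodular function (cf.\ Edmonds \cite{Ed}).

\medskip
\noindent\textbf{Proof of Proposition \ref{select}:} Write $\rho:=\rho_{u-1}$. Being the dimension of a span, $\rho$ is submodular:
\[
\rho(A)+\rho(A')\geq\rho(A\cup A')+\rho(A\cap A').
\]
For a function $s:\Sigma\to\mathbb Z_{\geq0}$, write $s(A):=\sum_{y\in A}s(y)$. Consider the constraints
\begin{equation}\label{constraint}
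s(A)\ \leq\ \rho(A)-1\ =\ \min\big(\rho_0(A)-1,\ w-u\big)\qquad\text{for all non-empty }A\subset\Sigma,
\end{equation}
where the equality is Lemma \ref{truncate}. The zero function satisfies them, by Lemma \ref{partition}. Choose a solution $s$ with $s(\Sigma)$ maximal.

Call a non-empty set $A$ \emph{tight} if $s(A)=\rho(A)-1$. Every $y\in\Sigma$ lies in a tight set, since otherwise we could increase $s(y)$. If two tight sets $A$ and $A'$ meet, then
\[
s(A\cup A')=s(A)+s(A')-s(A\cap A')\geq\rho(A)+\rho(A')-\rho(A\cap A')-1\geq\rho(A\cup A')-1 .
\]
So their union is tight. Hence the maximal tight sets form a partition $\Sigma=A_1\sqcup\cdots\sqcup A_r$.

We claim that $s(\Sigma)=w-u$. By \eqref{constraint}, $s(\Sigma)\leq w-u$. If $s(A_i)=w-u$ for some $i$, the claim is clear. Otherwise $s(A_i)=\rho_0(A_i)-1$ for every $i$, and the claim follows from Lemma \ref{partition}.

Since $s(y)<\rho(\{y\})\leq|\Gamma_y|$, we can choose $\Delta\subset\Gamma$ with exactly $s(y)$ points in each $\Gamma_y$. Then $|\Delta|=w-u$. By \eqref{constraint} and Lemma \ref{truncate}, $s(A)\leq\rho_u(A)$ for all $A$. So Lemma \ref{rado} gives (1).

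For $x\in\Gamma\setminus\Delta$, \eqref{constraint} shows that $\Delta\cup\{x\}$ satisfies the hypothesis of Lemma \ref{rado} with $j=u-1$. It therefore imposes independent conditions on $V_{u-1}$, which gives (2). \qed

\section{Proof of the MAIN THEOREM}\label{sec_proof}

The equation of a divisor vanishes on its Tjurina schemes. Hence a regular divisor with the given singularities satisfies $\tau+\delta\leq h^0(\O_X(d))-1$. This proves that $\delta\leq w$ is necessary.

\medskip
\noindent\textbf{The case $\delta=w$.} Let $f$, $F$ and $D_0$ be as in Step 2. In Case I put $\Delta=\varnothing$. In Case II take $\Delta$ from Proposition \ref{select}. Let
\[
\Xi:=\{q_1,\ldots,q_k\}\cup\{p_1,\ldots,p_v\}\cup\Delta .
\]
In both cases $v+|\Delta|=w$. The scheme $Z$ imposes independent conditions on $H^0(\O_X(d))$. The $p_j$ do so on $V_0$, by Lemma \ref{truncate}, and $\Delta$ does so on $V_v$. Therefore the map
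\begin{equation}\label{onto}
S_d\longrightarrow\bigoplus_{q\in\Xi}\O_{Z_q}
\end{equation}
is surjective.

By Theorem \ref{versal} and Remark \ref{T1}, \eqref{onto} is the partial derivative of $(\psi_q)_{q\in\Xi}$ in the direction of $S_d$. Hence, in a small neighbourhood of $(f,F)$, the set
\[
M:=\{(f',F'):\ \psi_q(f',F')=0\text{ for all }q\in\Xi\}
\]
is a connected complex manifold, and its projection to $S_e$ is a submersion.

Let $x\in\Gamma\setminus\Delta$; such points occur only in Case II. We show that $\psi_x$ is not identically zero on $M$. By Proposition \ref{select}, there is an $\dot F\in S_d$ that vanishes on $Z$, at $p_1,\ldots,p_{u-1}$ and on $\Delta$, with $\dot F(x)\neq0$. As in the proof of Lemma \ref{jets}, there is an $\dot f\in S_e$ that vanishes on $Z$ and at $p_1,\ldots,p_{u-1}$, and takes any value we like at $p_u$. Since $dF(p_u)\neq0$, Remark \ref{T1} lets us choose this value so that $(\dot f,\dot F)$ has class zero in $T^1_{p_u}$.

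The class of $(\dot f,\dot F)$ is also zero at the $q_i$ and at the other $p_j$, because both entries vanish on the Tjurina schemes there. At every point of $\Gamma$ we have $dF=0$, so the class is just the value of $\dot F$. In particular it is zero at the points of $\Delta$. Thus $(\dot f,\dot F)$ is tangent to $M$, while
\[
d\psi_x(\dot f,\dot F)=\dot F(x)\neq0 .
\]

It follows that
\[
M^\circ:=\{(f',F')\in M:\ \psi_x(f',F')\neq0\text{ for all }x\in\Gamma\setminus\Delta\}
\]
is open and dense in $M$. After shrinking $M$, take any $(f',F')\in M^\circ$. Then $X'=\{f'=0\}$ is smooth, and each singular point of $D'=\{f'=F'=0\}$ is close to a singular point of $D_0$. By Theorem \ref{versal}, the singularities of $D'$ are exactly $\X_1,\ldots,\X_k$ and $w$ nodes. The Tjurina schemes near $\Xi$ are the fibres of a finite morphism to $M$. So the surjectivity of \eqref{onto} persists, by Nakayama's lemma, and $D'$ is regular.

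The image of $M^\circ$ in $S_e$ is non-empty and open in the Euclidean topology. On the other hand, the set of $f'\in S_e$ for which $X'$ is smooth and carries such a divisor is constructible. Indeed, by Lemma \ref{determinacy}, having type $\X_i$ means that a finite jet lies in a given orbit of an algebraic group, and regularity is a rank condition. This constructible set is Zariski dense, so it contains a dense Zariski open subset of $S_e$.

\medskip
\noindent\textbf{The case $\delta<w$.} Let $X'$ be general, and let $D'$ be the regular divisor just obtained. By regularity and Theorem \ref{versal}, the maps $\psi_q$ at all singular points of $D'$ together form a submersion, even with $f'$ fixed. Choose a nearby divisor for which $\psi_q$ is non-zero at exactly $w-\delta$ of the $w$ nodes, and zero at all the other singular points. It has the required singularities, and it is regular by the same openness argument as above. \qed

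\appendix
\section{Standard facts about singularities and linear systems}

\begin{lmm}[\cite{GLS}, Corollary I.2.24]\label{determinacy}
Let $\sigma\in\C\{z_1,\ldots,z_n\}$ define an isolated singularity with Tjurina number $l$ and Tjurina ideal $I$. Then $\m^l\subset I$. If $\sigma'\equiv\sigma\pmod{\m^{l+2}}$, then $\sigma'$ defines a singularity of the same analytic type, with the same Tjurina ideal.
\end{lmm}

The cited result is the statement about the analytic type. The inclusion holds because $I$ has colength $l$. The ideals agree by Nakayama's lemma, since $\sigma'-\sigma$ and its partial derivatives lie in $\m^{l+1}\subset\m I$.

\begin{lmm}\label{indep}
A zero-dimensional subscheme of $\P^N$ of length $l$ imposes independent conditions on forms of degree $j$, for every $j\geq l-1$.
\end{lmm}

This holds because the Hilbert function of such a scheme increases strictly until it reaches $l$.

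\begin{lmm}[cf.\ \cite{Ei}, section 18.4]\label{CM}
A graded Cohen--Macaulay $\C$-algebra, finitely generated in degree one, is a finite free graded module over the polynomial ring generated by any homogeneous system of parameters.
\end{lmm}

\end{document}
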